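\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}'}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Modified state sums and surgery invariants]{Modified Turaev-Viro
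Invariants as Products of Surgery Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the state sum invariant of Geer, Patureau-Mirand and Turaev
associated with quantum $\slt$ is a product of two surgery invariants of
Costantino, Geer and Patureau-Mirand. This is a special case of a formula for a
larger family of state sums, defined for pivotal categories covered by a
relative modular category, in which the link carries arbitrary simple
projective colors. For a link $L$ in the $3$-sphere the original state sum
equals $r^{-3}|\langle L\rangle_r|^2$, where $\langle L\rangle_r$ is the
Kashaev invariant.
\end{abstract}

\maketitle

\section*{Introduction}

A modular category gives two invariants of a closed oriented $3$-manifold $M$:
the Turaev-Viro state sum \cite{TV} and the Reshetikhin-Turaev surgery
invariant. Turaev \cite{Tu} and Walker \cite{W} showed that the first is the
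product of the values of the second on $M$ and on $-M$. Both constructions have
non-semisimple versions. The main theorem of Geer, Patureau-Mirand and Turaev
\cite[Theorem 22]{GPT} says that a state sum of modified $6j$-symbols is an
invariant $TV(M,L,h)$ of a link $L\subset M$ and a cohomology class $h$ of $M$.
Its authors ask how it is connected with the invariants of Kashaev and of
Baseilhac and Benedetti. Costantino, Geer and Patureau-Mirand \cite{CGP} later
defined a surgery invariant $\ZZ$ and posed the problem of relating it to $TV$.

In this paper we solve that problem, and strengthen the theorem of \cite{GPT}
in two ways. First, we place its state sum in a family in which the components
of $L$ carry arbitrary simple projective colors and the terms are twisted by a
character. Second, we prove that these sums are invariants by computing them:
each is a product of two values of $\ZZ$ (Theorem~\ref{T:main}). The proof uses
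no moves on triangulations, and the triangulations need not be quasi-regular.
We assume that the pivotal category is covered by a relative modular category.
This holds for both kinds of examples in \cite{GPT}, and for the analogue of
the $\slt$ example for every simple Lie algebra. Pivotal categories without
such a cover are not treated here.

For quantum $\slt$ at $q=e^{i\pi/r}$, with $r$ odd, we obtain
$$
TV(M,L,2\omega)=\ZZ(M,L,-\omega)\,\ZZ(-M,L,\omega),
$$
where $L$ is colored by the Kashaev module and $\omega\in H^1(M;\C/2\Z)$. There
is a similar formula for classes not divisible by $2$, and a deformation with
one complex parameter for each component of $L$ (Theorem~\ref{T:sl2}). In the
$3$-sphere,
$$
TV(S^3,L,0)=r^{-3}\,|\langle L\rangle_r|^2 .
$$
This answers the question of \cite{GPT} for links in $S^3$, and it turns the
Volume Conjecture along odd $r$ into a statement about $TV$.

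The construction of \cite{GPT} was refined by a homology class in \cite{GP1},
extended to non-abelian gradings in \cite{GP2}, and recovered from a
skein-theoretic homotopy field theory in \cite{CGHP}. To our knowledge it has
not been compared with $\ZZ$ before. The closest comparison theorems are those
of Turaev and Virelizier \cite{TVi} for semisimple graded categories, and of
Reina \cite{Re} and Bridges, Cui and Geer \cite{BCG}, who identify the
chromatic invariant of a finite unimodular category with the surgery invariant
of its center. Our main examples are neither semisimple nor finite. The
topological part of our proof is the chain-mail argument of Roberts \cite{Ro}.
Barrett, Garc\'\i a-Islas and Faria Martins \cite{BGM} observed, in the
semisimple case, that Hopf link weights on edges insert a colored graph into
the surgery invariant. Our twisting is modeled on the heights of
\cite{GPT,GP1}. The new points are that the weight $\bb$ of \cite{GPT} is such a
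Hopf link weight, and the analysis of the invertible strands which survive when
the chain-mail link is cut. These strands account for the halving of the
cohomology class.

\section{Relative modular categories}\label{S:rel}

Our categories are strict and $\C$-linear, with finite dimensional morphism
spaces and $\End(\unit)=\C$. We use the graphical conventions of \cite{Tu,GPT}.
In particular $b_V:\unit\to V\otimes V^*$ and $d'_V:V\otimes V^*\to\unit$ are
duality morphisms, and in a braiding $c_{V,W}$ the strand colored by $V$ is on
top.

Let $\D$ be an abelian ribbon category and $F$ its Reshetikhin-Turaev functor.
A \emph{modified trace} is a family of linear forms $\mt_P:\End(P)\to\C$, for
$P$ projective, which is cyclic and compatible with partial traces. Put
$\qd(P)=\mt_P(\Id_P)$. If a ribbon graph $\Gamma\subset S^3$ has an edge with
projective color $P$, and $\Gamma_P$ is obtained by cutting that edge, then
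$F'(\Gamma)=\mt_P(F(\Gamma_P))$ is an isotopy invariant of $\Gamma$ independent
of the cut; see \cite[Section 1.2]{DGP}. For simple projective $U,V$, let
$S(U,V)$ be the value of $F'$ on the $0$-framed Hopf link with colors $U,V$ and
linking number $-1$.

Let $G$ and $Z$ be abelian groups. Let $X=-X$ be a subset of $G$ such that no
finite union of translates of $X$ equals $G$. Elements of $G\setminus X$ are
called \emph{generic}. The next definition is that of \cite{D,DGP}, with the
extra requirement that the objects $\sigma_k$ have dimension $1$.

\begin{definition}
The category $\D$, with a non-zero modified trace, is \emph{relative modular}
if the following hold.
\begin{enumerate}
\item[(R1)] $\D=\bigoplus_{g\in G}\D_g$, with
$\D_g\otimes\D_{g'}\subset\D_{g+g'}$ and $\D_g^*\subset\D_{-g}$.
\item[(R2)] There are objects $\sigma_k\in\D_0$, $k\in Z$, of dimension $1$ and
trivial twist, with $\sigma_0=\unit$ and $\sigma_k\otimes\sigma_l=\sigma_{k+l}$.
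If $V$ is simple and $k\ne0$, then $V\otimes\sigma_k\not\cong V$. The double
braiding of $\sigma_k$ with any object of $\D_g$ is a scalar $\psi(g,k)$, where
$\psi:G\times Z\to\C^*$ is a bicharacter.
\item[(R3)] For generic $g$, the category $\D_g$ is semisimple, and there is a
non-empty finite set $\Theta_g$ of simple projective objects of $\D_g$ such
that each simple object of $\D_g$ is isomorphic to $V\otimes\sigma_k$ for a
unique pair $(V,k)\in\Theta_g\times Z$.
\item[(R4)] For generic $g$, let $\Omega_g=\sum_{V\in\Theta_g}\qd(V)V$, and let
$m_g(P)\in\End(P)$ be the value of a strand colored by $P$ with a $0$-framed
positive meridian colored by $\Omega_g$. There is $\zeta\in\C^*$ such that, for
all generic $g,g'$ and all distinct $V,W\in\Theta_{g'}$,
$$
m_g(V\otimes W^*)=0,
$$
while $\qd(V)\,m_g(V\otimes V^*)=\zeta\, b_Vd'_V$ for all $V\in\Theta_{g'}$.
\end{enumerate}
\end{definition}

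From now on $\D$ is relative modular. Versions of the following lemma are known
in the theory of \cite{BCGP,D}; we include a proof.

\begin{lemma}\label{L:circle}
Let $P\in\D_0$ be projective. The spaces $\Hom(\sigma_k,P)$ and
$\Hom(P,\sigma_k)$ vanish for all but finitely many $k$, and the pairing
$(x,y)\mapsto\mt_P(xy)$ between them is non-degenerate. Let $\{x_a\}$,
$\{y_a\}$ be dual bases and put $\Pi_k(P)=\sum_a x_ay_a$. Then for generic $g$,
$$
m_g(P)=\zeta\sum_{k\in Z}\psi(g,k)\,\Pi_k(P).
$$
\end{lemma}

\begin{proof}
First let $P=V\otimes W^*\otimes\sigma_l$ with $V,W\in\Theta_{g'}$. By (R3),
both spaces vanish unless $V=W$ and $k=l$. In that case they are spanned by
$x=b_V\otimes\Id$ and $y=d'_V\otimes\Id$, and $\mt_P(xy)=\qd(V)$, which is
non-zero by (R4). Since $m_g(P)=\psi(g,l)\,m_g(V\otimes W^*)\otimes\Id$, the
formula follows from (R4).

If $P=P'\oplus P''$, then by cyclicity the pairing for $P$ is the orthogonal
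sum of the pairings for $P'$ and $P''$. So $\Pi_k(P)$ is block diagonal, as is
$m_g(P)$ by naturality. Hence the lemma holds for $P$ if and only if it holds
for $P'$ and $P''$. Finally, let $P$ be arbitrary and $W\in\Theta_{g'}$. The
epimorphism $\Id_P\otimes d'_W$ splits, so $P$ is a summand of
$(P\otimes W)\otimes W^*$. By (R3) this is a direct sum of objects of the first
kind.
\end{proof}

Let $U$ be simple and projective. By (R2), $\Hom(\sigma_k,U\otimes U^*)=0$ for
$k\neq0$. The lemma therefore shows that $\qd(U)\neq0$ and
\begin{equation}\label{E:UU}
\Pi_0(U\otimes U^*)=\qd(U)^{-1}b_Ud'_U,\qquad
\Pi_k(U\otimes U^*)=0\quad(k\ne0).
\end{equation}
Applying $\mt$ to $m_g(U\otimes U^*)=\zeta\,\Pi_0(U\otimes U^*)$, we get
\begin{equation}\label{E:zeta}
\zeta=\sum_{V\in\Theta_g}S(U,V)\,S(U^*,V).
\end{equation}

\section{Surgery invariants}

A \emph{decorated manifold} is a triple $(Y,\Gamma,\omega)$ of the following
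kind. The $3$-manifold $Y$ is closed and oriented. The ribbon graph
$\Gamma\subset Y$ is colored by homogeneous objects of $\D$ and has an edge
with projective color in each component of $Y$. The class
$\omega\in H^1(Y\setminus\Gamma;G)$ is \emph{compatible} with $\Gamma$: its
value on the positive meridian of an edge is the degree of the color.

Suppose that $Y$ is presented by surgery on an oriented framed link
$\Lambda\subset S^3\setminus\Gamma$. The \emph{degree} of a component of
$\Lambda$ is the value of $\omega$ on its positive meridian. The presentation
is \emph{computable} if all these degrees are generic. We then write
$\Lambda_\Omega$ for $\Lambda$ with each component of degree $g$ colored by
$\Omega_g$.

A \emph{stabilization} of $\Gamma$ inserts, in an edge with projective color
$P$, a section of $\Id_P\otimes d'_W$ followed by $\Id_P\otimes d'_W$, where
$W\in\Theta_u$ and $u$ is generic. It creates an edge of degree $u$ and does
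not change $F'$. Fix a square root $D$ of $\zeta$. Let $\Delta_\pm$ be the
stabilization coefficients of \cite{CGP,D}; they satisfy
$\Delta_+\Delta_-=\zeta$.

\begin{theorem}[{\cite{CGP}, \cite[Proposition 3.1]{D}; see
\cite[Sections 1.2, 1.3]{DGP}}]
A connected decorated manifold has a computable presentation after
stabilization. If this presentation has $\ell$ components and signature $s$,
then
\begin{equation}\label{E:Z}
\ZZ(Y,\Gamma,\omega)=D^{-1-\ell}(D/\Delta_-)^{-s}\,F'(\Lambda_\Omega\cup\Gamma)
\end{equation}
is independent of the stabilization and of the presentation, and is a
diffeomorphism invariant of $(Y,\Gamma,\omega)$.
\end{theorem}

We extend $\ZZ$ multiplicatively to disjoint unions. The presentation needed
below is not always computable, and the next lemma removes this difficulty.

\begin{lemma}\label{L:dotted}
Let $(Y,\Gamma,\omega)$ be presented by
$\Lambda\cup\delta_1\cup\dots\cup\delta_n$, where the components of $\Lambda$
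have generic degrees and $\delta_j$ has arbitrary degree $g_j$. Suppose that
the $\delta_j$ are $0$-framed and bound disjoint disks $E_j$, each of which
meets $\Lambda$ or a projective edge of $\Gamma$. In each term of
$\Lambda_\Omega\cup\Gamma$, regard the strands through $E_j$ as one strand,
with color $P_j$ and positive meridian $\delta_j$. Then \eqref{E:Z} remains
true if each $\delta_j$ is deleted and a coupon
$$
\zeta\sum_{k\in Z}\psi(g_j,k)\,\Pi_k(P_j)
$$
is placed on this strand. Here $\ell$ and $s$ refer to the whole link
$\Lambda\cup\delta_1\cup\dots\cup\delta_n$.
\end{lemma}

\begin{proof}
The object $P_j$ is projective. Its degree is $0$, because $\omega$ vanishes on
the longitude of $\delta_j$. Choose a generic $u$ such that all $g_j-u$ are
generic. Stabilize $\Gamma$ away from the disks to create an edge of degree
$u$. Slide this edge over each $\delta_j$, along bands missing the disks, so
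that it acquires a parallel copy of $\delta_j$ oriented like $\delta_j$.

These slides are isotopies in $Y$. They do not change the degrees of $\Lambda$.
The old meridian of $\delta_j$ now surrounds both $\delta_j$ and its parallel
copy, so the new degree of $\delta_j$ is $g_j-u$. The new presentation is thus
computable, and Lemma~\ref{L:circle} replaces $\delta_j$ by
$\zeta\sum_k\psi(g_j-u,k)\Pi_k(P_j)$. Since $\Pi_k(P_j)$ is a sum of morphisms
factoring through $\sigma_k$, in the $k$-th term the parallel copy encircles a
single strand colored by $\sigma_k$. We free it by one crossing change, which
contributes $\psi(u,k)$. We can then retract it along its band and remove the
stabilization.
\end{proof}

\begin{lemma}\label{L:sphere}
Suppose that a sphere in $Y$ meets $\Gamma$ transversally in two points of
opposite signs, both with the same simple projective color $U$. Cut $Y$ along
the sphere. Cap one side by a ball containing an unknotted framed arc, and the
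other side by its mirror image. If $(Y',\Gamma',\omega')$ is the resulting
decorated manifold, then
$$
\ZZ(Y,\Gamma,\omega)=D\,\qd(U)^{-1}\,\ZZ(Y',\Gamma',\omega').
$$
\end{lemma}

\begin{proof}
Here $\omega'$ is the unique extension over the caps of the restriction of
$\omega$. We may assume that $Y$ is connected. After stabilizing away from the
caps, choose computable presentations of the components of $Y'$ whose surgery
tori miss the caps.

If the sphere separates, the union of the two presentations presents $Y$, and
the two graphs are joined by a connected sum along edges colored by $U$. This
divides the product of the values of $F'$ by $\qd(U)$. The numbers $\ell$ and
$s$ add, and the factor $D^{-1}$ occurs once rather than twice.

If the sphere does not separate, join the two caps by an arc missing $\Gamma'$
and the surgery tori. Removing the caps and identifying their boundaries is the
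same as joining the two arcs of $\Gamma'$ by a band along this arc and doing
$0$-surgery on a small circle $\delta$ around the band. (This is the usual
exchange of a $1$-handle for a $0$-framed unknot.) Adding $\delta$ raises
$\ell$ by one and does not change $s$. By Lemma~\ref{L:dotted} and
\eqref{E:UU}, the circle $\delta$ cuts the band and contributes
$\zeta\,\qd(U)^{-1}$. The total factor is
$D^{-1}\zeta\,\qd(U)^{-1}=D\,\qd(U)^{-1}$.
\end{proof}

\section{Covers and graphs in $S^2$}

\begin{definition}
A \emph{cover} of a pivotal category $\cat$ by $\D$ is a linear strict monoidal
functor $\pp:\D\to\cat$ which preserves the duality morphisms, sends each
$\sigma_k$ to $\unit$, and has the following properties.
\begin{enumerate}
\item[(C1)] For each $P\in\D_0$, it induces an isomorphism
$$\bigoplus_{k\in Z}\Hom_\D(\sigma_k,P)\to\Hom_\cat(\unit,\pp P).$$
\item[(C2)] There is a bicharacter $\chi:G\times Z\to\C^*$ such that
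$\pp(c_{\sigma_k,V})=\chi(g,k)\Id_{\pp V}$ for all $V\in\D_g$.
\end{enumerate}
\end{definition}

Fix a cover. The category $\cat$ need not be braided. By (C1) and duality, the
objects $\pp V$ with $V\in\Theta_g$ are simple and pairwise non-isomorphic.

A \emph{generic graph} is a $\cat$-colored ribbon graph in $S^2$, with at least
one edge, in which each edge is labeled by an element $V$ of some $\Theta_g$
and colored by $\pp V$, and the signed sum of the degrees at each coupon is
$0$. A coupon has \emph{height} $k$ if its color is the image of a morphism of
$\D$ with one extra leg, either outgoing and colored by $\sigma_k$, or incoming
and colored by $\sigma_{-k}$. By (C1), the space of colors of a coupon is
graded by heights. Cyclic rotation of a coupon preserves this grading: in $\D$
it makes the extra leg cross one edge, and by (C2) this crossing becomes a
non-zero scalar in $\cat$.

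Let $\Gamma$ be a generic graph with homogeneous coupons. A \emph{lift} of
$\Gamma$ is a $\D$-colored ribbon graph $\widetilde\Gamma\subset S^3$ with a
diagram on $S^2$ obtained as follows. Replace all colors by their preimages.
Prolong the extra legs by arcs passing over $\Gamma$, and join these arcs to
each other, directly or through coupons whose image under $\pp$ is $1$. A lift
exists if the heights add up to $0$.

If $\Gamma$ is cut at an edge labeled by $V$, it evaluates in $\cat$ to
$\langle\Gamma_V\rangle\Id$ for a scalar $\langle\Gamma_V\rangle$. For $\slt$,
the first assertion of the next lemma is proved in \cite[Section 9]{GPT} by a
different lifting argument.

\begin{lemma}\label{L:lift}
The number $\GG(\Gamma)=\qd(V)\langle\Gamma_V\rangle$ does not depend on the
cut, and it vanishes unless the heights add up to $0$. For any lift,
\begin{equation}\label{E:lift}
F'(\widetilde\Gamma)=\GG(\Gamma)\prod_c\chi(g_c,k_c)^{\varepsilon_c}.
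\end{equation}
The product is over the crossings $c$ of an arc, colored by $\sigma_{k_c}$,
over an edge of $\Gamma$, of degree $g_c$, and $\varepsilon_c$ is the sign of
$c$.
\end{lemma}

\begin{proof}
Cut the diagram of $\widetilde\Gamma$ at a point of an edge of $\Gamma$ labeled
by $V$, evaluate by $F$, and apply $\pp$. The arcs disappear. A crossing $c$ as
above becomes the scalar $\chi(g_c,k_c)^{\varepsilon_c}$, and a crossing of two
arcs becomes $1$. This gives \eqref{E:lift} for the chosen cut. Neither the
left hand side nor the product depends on the cut, so $\GG(\Gamma)$ does not.

If the heights add up to $k\ne0$, join the legs in the cut diagram into one
strand running to the boundary. The same computation shows that
$\langle\Gamma_V\rangle\Id$ is a multiple of the image of a morphism
$V\otimes\sigma_k\to V$. This morphism is zero by (R2).
\end{proof}

We extend $\GG$ multilinearly to all generic graphs. Let $P\in\D_0$ be a tensor
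product of three labels or duals of labels. The theta graph defines a pairing
between $\Hom_\cat(\unit,\pp P)$ and $\Hom_\cat(\pp P,\unit)$. Using the dual
bases of Lemma~\ref{L:circle} for the index $k$, put
$$
\iota_k(P)=\sum_a\pp(x_a)\otimes\pp(y_a),\qquad
\iota(P)=\sum_{k\in Z}\iota_k(P).
$$

\begin{lemma}\label{L:split}
The theta pairing is non-degenerate and $\iota(P)$ is its canonical element.
Suppose that a circle in $S^2$ crosses a generic graph $\Gamma$ in three
strands, with product $P$. Let $\Gamma',\Gamma''$ be obtained by collapsing one
or the other side of the circle to a new coupon. Then
$\GG(\Gamma)=(\GG(\Gamma')\otimes\GG(\Gamma''))(\iota(P))$, where $\iota(P)$
colors the two new coupons.
\end{lemma}

\begin{proof}
By (C1) and duality, the vectors $\pp(x_a)$ and $\pp(y_a)$, taken for all $k$,
are bases of the two spaces. Let $x:\sigma_k\to P$ and $y:P\to\sigma_l$. By
Lemma~\ref{L:lift}, $(\pp x,\pp y)=0$ if $k\ne l$. If $k=l$, the theta graph
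has a lift without crossings, which gives $(\pp x,\pp y)=\mt_P(xy)$. So the
bases are dual.

For the second claim, compute $\GG$ by cutting one of the three strands. The
two sides of the circle evaluate to morphisms $x:\unit\to\pp P$ and
$y:\pp P\to\unit$, and
$\GG(\Gamma)=(x,y)=\sum_{k,a}(x,\pp y_a)(\pp x_a,y)$.
\end{proof}

Rotation preserves the theta pairing and the heights. Hence $\iota_k(P)$ depends
only on the cyclic order of the three strands.

\section{Three-manifold invariants}

\subsection{Topological preliminaries}
Let $M$ be a closed connected oriented $3$-manifold and $L\subset M$ a
non-empty oriented link. Let $\T$ be a triangulation of $M$, in which
tetrahedra may be glued to themselves, and let $\T_i$ be its set of $i$-cells.
We assume that $L$ is the union of a set $\LL\subset\T_1$ and contains all the
vertices. Thus $|\LL|=|\T_0|$. The $H$-triangulations of \cite{GPT} are of this
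kind, and they exist for every $(M,L)$. Orient all edges, those of $\LL$ along
$L$. For each face $f$, orient the dual edge $f^*$.

Let $H$ be a regular neighborhood of the dual graph, made of one ball for each
tetrahedron and one $1$-handle for each face. Put $\Sigma=\partial H$. The
$2$-cell dual to an edge $e$ meets $\Sigma$ in a circle $\epsilon_e$, which we
orient as a positive meridian of $e$. Three strands of these circles run along
each $1$-handle. On the boundary of the ball of a tetrahedron $T$ they form a
tetrahedral graph $\Gamma_T$, whose vertices are the feet of the $1$-handles.

\subsection{The state sums}
Let $\Phi$ be a $G$-valued $1$-cocycle on $\T$ which is \emph{admissible}, that
is, takes only generic values. A \emph{state} $\varphi$ assigns an element
$\varphi(e)\in\Theta_{\Phi(e)}$ to each edge $e$. It labels $\epsilon_e$ by
$\varphi(e)$. For a face $f$, let $P_f\in\D_0$ be the product of the labels of
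the three strands on its handle, dualized for the strands running against
$f^*$. For a chain $\kappa=\sum_fk_ff^*$ with coefficients in $Z$, put
$$
|\varphi,\kappa|=\Big(\bigotimes_{T\in\T_3}\GG(\Gamma_T)\Big)
\Big(\bigotimes_{f\in\T_2}\iota_{k_f}(P_f)\Big)\in\C .
$$
The two factors of $\iota_{k_f}(P_f)$ color the initial and the terminal foot
of the handle. This number is zero for all but finitely many $\kappa$. By
Lemma~\ref{L:lift}, it is zero unless $\kappa$ is a cycle.

Let $U$ be a coloring of the components of $L$ by simple projective objects of
$\D$, not necessarily of generic degree, and let $U_e$ be the color of
$e\in\LL$. Put
\begin{equation}\label{E:b}
\bb_{U_e}(V)=\zeta^{-1}\,\qd(U_e)\,S(U_e,V).
\end{equation}
A class $\eta\in H^1(M\setminus L;\Hom(Z,\C^*))$ assigns a number
$\eta(\kappa)\in\C^*$ to each cycle $\kappa$. Define
\begin{equation}\label{E:TV}
TV(\T,\LL,\Phi,U,\eta)=\sum_\varphi\,\prod_{e\notin\LL}\qd(\varphi(e))
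\prod_{e\in\LL}\bb_{U_e}(\varphi(e))\sum_{\partial\kappa=0}
\eta(\kappa)\,|\varphi,\kappa| .
\end{equation}

\begin{remark}\label{R:GPT}\upshape
For $\eta=1$, this is the sum of \cite[Section 10.3]{GPT} with the weights
\eqref{E:b} in the role of $\bb$. Indeed, the isomorphisms $w_i$ of \cite{GPT}
identify reversing a strand with dualizing its label. Number the vertices of
$T$ as in that section. Seen from outside, the three strands entering the foot
on the face $v_1v_2v_3$ are, in clockwise order, positive meridians of
$v_2v_1$, $v_3v_2$ and $v_1v_3$. So this foot carries the module $H(i,j,k^*)$,
and $\GG(\Gamma_T)$ is the modified $6j$-symbol $|T|_\varphi$. By
Lemma~\ref{L:split}, $\sum_\kappa|\varphi,\kappa|$ is the contraction of these
symbols along all faces. The normalization of $\qd$ is irrelevant: with $\bb$
fixed, replacing $\qd$ by $c\,\qd$ multiplies the sum by
$c^{|\T_1|-|\LL|-|\T_2|+|\T_3|}=1$.
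\end{remark}

\subsection{The product formula}
To reach all cohomology classes in the $\slt$ example we allow an auxiliary
link. Let $\tau\in\D_t$ be an invertible object whose double braiding with any
object of $\D_g$ is a scalar $\nu(g)$, where $\nu:G\to\C^*$ is a homomorphism.
One may always take $\tau=\unit$. Note that
\begin{equation}\label{E:t}
\psi(t,k)=\nu(0)=1\quad\text{for all }k\in Z.
\end{equation}
Let $C\subset M\setminus L$ be an oriented framed link, possibly empty, colored
by $\tau$. Give $L$ any framing and color it by $U$. We write $-(L\cup C)$ for
the same framed colored link with the opposite orientation. Its positive
meridians in $-M$ are the positive meridians of $L\cup C$ in $M$.

Let $\omega_+,\omega_-\in H^1(M\setminus(L\cup C);G)$ be two compatible
classes. Their difference vanishes on all meridians, so it defines a class on
$M$. Put
\begin{equation}\label{E:heta}
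h=\omega_--\omega_+\in H^1(M;G),\qquad
\eta(k\gamma)=\frac{\psi(\omega_-(\gamma),k)}{\chi(h(\gamma),k)}
\end{equation}
for $k\in Z$ and closed curves $\gamma$. By \eqref{E:t}, $\eta$ is trivial on
the meridians of $C$, so it is a class on $M\setminus L$.

\begin{theorem}\label{T:main}
For every $(\T,\LL)$ as above and every admissible cocycle $\Phi$ representing
$h$,
$$
TV(\T,\LL,\Phi,U,\eta)=\nu(h(C))\;\ZZ(M,L\cup C,\omega_+)\;
\ZZ(-M,-(L\cup C),\omega_-).
$$
In particular, for any pair $(h,\eta)$ of the form \eqref{E:heta}, the state sum
is a topological invariant of $(M,L,U,h,\eta)$.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}

We compute the invariant of one decorated manifold in two ways. Put
$v=|\T_0|$, and let $\ZZ_+,\ZZ_-$ be the two surgery invariants in the theorem.

\subsection{The double}
The complement in $M$ of the $1$-skeleton and the dual graph is a product
$\Sigma\times\R$. After an isotopy in $M\setminus L$, we may therefore assume
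that $C$ lies in an open collar of $\Sigma$ inside $H$.

Let $M_0$ be $M$ with an open ball removed around each vertex. It is obtained
from $H$ by attaching $2$-handles along the circles $\epsilon_e$, and the
cocores are the arcs $e\cap M_0$. Let $Y=M_0\cup(-M_0)$ be the double and
$\rho:Y\to M_0$ the folding map. Put $\hat L=\rho^{-1}(L)$ and
$\hat C=\rho^{-1}(C)$. We take the framing of $L$ tangent to $\partial M_0$ and
pull back colors and framings by $\rho$. These links have their given
orientation in $M_0$ and the opposite one in $-M_0$. The link $\hat L$ has one
component $\hat e$ for each $e\in\LL$.

The cocycle $\Phi$ is an element of
$$
H^1(M,\T_0;G)\cong H^1(-M_0,\partial M_0;G)\cong H^1(Y,M_0;G).
$$
Let $\hat\Phi$ be its image in $H^1(Y;G)$ and put
$\omega=\rho^*\omega_++\hat\Phi$. This class is compatible with
$\hat L\cup\hat C$. It restricts to $\omega_+$ on $M_0$ and to
$\omega_++h=\omega_-$ on $-M_0$.

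Apply Lemma~\ref{L:sphere} to the $v$ spheres of $\partial M_0$, using the
removed balls and their mirror images as caps. Each component of $L$ has as
many edges as vertices, so
\begin{equation}\label{E:first}
\ZZ(Y,\hat L\cup\hat C,\omega)=D^{v}\prod_{e\in\LL}\qd(U_e)^{-1}\cdot
\ZZ_+\ZZ_- .
\end{equation}

\subsection{A surgery presentation}
Choose a maximal tree in the dual graph. Let $f_1,\dots,f_n$ be the faces whose
dual edges are not in the tree, so that $n=|\T_2|-|\T_3|+1$. Then $H$ is a ball
$B$ with the $n$ corresponding handles attached. Embed $H$ in
$S^3=\R^3\cup\{\infty\}$, preserving orientation, so that $B$ is the lower
half-space and the handles are unknotted arches above disjoint segments
$p_1,\dots,p_n$ of the plane $\partial B$. The segment $p_j$ joins the two feet
of the $j$-th arch. Twisting the arches if necessary, we may assume that on
each of them the three strands run in a narrow band along the top.

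Let $\gamma_j\subset\Sigma$ be the loop which follows the underside of the
$j$-th arch in the direction of $f_j^*$ and returns along $p_j$. Extend the
collar of $\Sigma$ to a bicollar in $S^3$. Let $\delta_j$ be a $0$-framed
meridian of the $j$-th arch, lying outside $H$ and the bicollar, with
$\lk(\gamma_j,\delta_j)=1$. Frame the circles $\epsilon_e$ by $\Sigma$.

For a cycle $\gamma$ on $\Sigma$, let $\gamma^+$ and $\gamma^-$ be its push-offs
into and out of $H$. For a cycle $z$ in $S^3$ missing the $\epsilon_e$, put
$\lambda(z)=\sum_e\lk(z,\epsilon_e)\,\Phi(e)\in G$.

\begin{lemma}\label{L:chain}
The link $\bigcup_e\epsilon_e\cup\bigcup_j\delta_j$ is a surgery presentation
of $Y$ of signature $0$. In this presentation $\epsilon_e$ has degree
$\Phi(e)$, each $\hat e$ is a small $0$-framed negative meridian of
$\epsilon_e$, and $\hat C$ is the union of $C$ and its reversed reflection in
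the bicollar. Moreover, for every cycle $\gamma$ on $\Sigma$,
\begin{equation}\label{E:jump}
\lambda(\gamma^-)-\lambda(\gamma^+)=h(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The exterior of $H$ is a boundary connected sum of solid tori with cores
$\delta_j$. Surgery on the $\delta_j$ turns it into a handlebody in which the
meridians of the arches bound disks. So the reflection of the bicollar extends
to an identification of this handlebody with $-H$, and surgery on the
$\delta_j$ gives $H\cup(-H)$.

The double of a $2$-handle $D^2\times[0,1]$ along $D^2\times\{0,1\}$ is a solid
torus $D^2\times S^1$. To obtain $Y$, we open $H\cup(-H)$ along the attaching
annuli and insert these tori. This is surgery on the $\epsilon_e$ with the
framing given by $\Sigma$. For $e\in\LL$, the core of the torus is $\hat e$. It
has the product framing, since any twisting along $e$ is cancelled by its
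mirror image. Hence $\hat e$ is isotopic to a $0$-framed meridian of
$\epsilon_e$.

In $M$, the circle $\epsilon_e$ bounds a disk outside $H$, which $e$ crosses
positively. So the positive meridian of $\epsilon_e$ runs in the direction of
$e$ on the outer side of $\Sigma$, and against it on the inner side. It follows
that $\hat e$ is a negative meridian. It also follows that $\hat\Phi$ takes the
value $\Phi(e)$ on the positive meridian, while $\rho^*\omega_+$ vanishes
there.

In the complement of the $\epsilon_e$, the cycle $\gamma^--\gamma^+$ is
homologous to a sum of meridians, one for each crossing of $\gamma$ with an
$\epsilon_e$. The meridian is positive exactly when $\gamma$ crosses in the
direction of $e$. These crossings are the intersections of $\gamma$ with the
dual $2$-cells, which proves \eqref{E:jump}.

The $\delta_j$ span an isotropic subspace $N$ for the real linking form. So the
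signature equals that of the restriction of the form to $N^\perp$. The space
$N^\perp$ is spanned by $N$ and the combinations of the $\epsilon_e$ that are
null-homologous in $H$. On two such combinations $x,y$, the form takes the
value $\lk(x^+,y^-)$. This is $0$, since $x^+$ bounds in $H$. Thus the form
vanishes on $N^\perp$.
\end{proof}

\subsection{Evaluation}
Since $\Phi$ is admissible, Lemma~\ref{L:dotted} applies with
$\Lambda=\bigcup_e\epsilon_e$ and the meridian disks $E_j$ of the arches. The
Euler characteristic of $M$ is zero, so the constant factor is
$$
D^{-1-|\T_1|-n}\,\zeta^n=D^{-|\T_1|+|\T_2|-|\T_3|}=D^{-v}.
$$
Expanding the colors $\Omega_{\Phi(e)}$ gives a sum over states $\varphi$, with
coefficient $\prod_e\qd(\varphi(e))$. Expanding the coupons gives a sum over
$(k_1,\dots,k_n)\in Z^n$, with coefficient $\prod_j\psi(g_j,k_j)$, where $g_j$
is the degree of $\delta_j$. We evaluate one term in four steps.

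\emph{Step 1: the link $\hat L$.} Removing the meridian $\hat e$ contributes
the scalar $S(U_e,\varphi(e))/\qd(\varphi(e))$. So the coefficient of an edge
$e\in\LL$ becomes $S(U_e,\varphi(e))$.

\emph{Step 2: the link $\hat C$.} Its strands cross $E_j$ in oppositely
oriented pairs, so their tensor product $Q$ is isomorphic to $\unit$. Hence
$\Pi_k(P_{f_j}\otimes Q)=\Pi_k(P_{f_j})\otimes\Id_Q$, and the coupon involves
only the three strands on top of the arch. We can now separate $\hat C$ from
the rest of the graph by crossing changes. This contributes
$\nu(\lambda(\hat C))$, which equals $\nu(h(C))^{-1}$ by \eqref{E:jump}.

We claim that $F(\hat C)=1$. Let $\theta$ be the twist scalar of $\tau$. As
$\tau$ is invertible, $\dim\tau=\pm1$ and $c_{\tau,\tau}^2=\theta^2\Id$. So
$F(\hat C)=(\dim\tau)^m\theta^w$, where $m$ is the number of components and $w$
is the linking number of $\hat C$ with its framed push-off. The number $m$ is
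even. Since $\hat C$ is null-homologous in the bicollar, $w$ can be computed
there. The reflection reverses the orientation of the bicollar and carries the
framed link $\hat C$ to $-\hat C$. Hence $w=-w$, which proves the claim.

\emph{Step 3: the invertible strands.} Write
$\Pi_{k_j}(P_{f_j})=\sum_ax_ay_a$, and slide $x_a$ and $y_a$ down to the two
feet of the arch. The result is a lift of a generic graph
$\Gamma_0\subset\partial B$, whose coupons are colored by
$\bigotimes_j\iota_{k_j}(P_{f_j})$. The arc colored by $\sigma_{k_j}$ follows
the $j$-th arch in the direction of $f_j^*$. Seen from above, it passes over
$\Gamma_0$ at the points where $p_j$ meets the $\epsilon_e$. These are exactly
the crossings, with the same signs, at which $\gamma_j^+$ passes over the
$\epsilon_e$. By Lemma~\ref{L:lift}, the value of $F'$ is
$$
\GG(\Gamma_0)\prod_j\chi(\lambda(\gamma_j^+),k_j).
$$
The loop $\gamma_j^-$ bounds a disk under the arch which misses $H$. So
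$\lambda(\gamma_j^-)=0$, and $\lambda(\gamma_j^+)=-h(\gamma_j)$ by
\eqref{E:jump}. Among the surgery components, $\gamma_j^-$ links only
$\delta_j$, and it does not link $\hat L$. Therefore
$$
\omega_-(\gamma_j)=\omega(\gamma_j^-)=g_j+\lk(\gamma_j^-,\hat C)\,t .
$$
By \eqref{E:t} and \eqref{E:heta}, we conclude that
\begin{equation}\label{E:phase}
\psi(g_j,k_j)\,\chi(\lambda(\gamma_j^+),k_j)=\eta(k_j\gamma_j).
\end{equation}

\emph{Step 4: the tetrahedra.} Each face $f$ dual to an edge of the tree gives
a circle on $\partial B$ crossing $\Gamma_0$ in three strands. We apply
Lemma~\ref{L:split} to all these circles. This cuts $\Gamma_0$ into the graphs
$\Gamma_T$, and shows that $\GG(\Gamma_0)$ is the sum of the numbers
$|\varphi,\kappa|$ over all chains $\kappa$ with coefficient $k_j$ on each
$f_j^*$. Only cycles contribute, and there is exactly one cycle $\kappa$ with
these coefficients. It is homologous in $H$ to $\sum_jk_j\gamma_j$. So
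$\GG(\Gamma_0)=|\varphi,\kappa|$, and the product of the factors
\eqref{E:phase} is $\eta(\kappa)$.

As $(k_1,\dots,k_n)$ runs over $Z^n$, the chain $\kappa$ runs once over all
cycles. Collecting the four steps, we find that
$\ZZ(Y,\hat L\cup\hat C,\omega)$ equals
$$
\frac{D^{-v}}{\nu(h(C))}\sum_\varphi\,\prod_{e\notin\LL}\qd(\varphi(e))
\prod_{e\in\LL}S(U_e,\varphi(e))\sum_{\partial\kappa=0}
\eta(\kappa)\,|\varphi,\kappa| .
$$
Compare this with \eqref{E:first}. Since $D^{-2v}=\zeta^{-|\LL|}$, each edge
$e\in\LL$ receives the weight
$\zeta^{-1}\qd(U_e)S(U_e,\varphi(e))=\bb_{U_e}(\varphi(e))$. Thus
$\nu(h(C))\,\ZZ_+\ZZ_-$ is the sum \eqref{E:TV}. \qed

\section{Example: Quantum $\slt$ at roots of unity}

Let $r\ge3$ be odd and put $q^x=e^{i\pi x/r}$. Let $\D$ be the category of
weight modules over $\bar U^H_q(\slt)$, and $\cat$ the category of weight
modules over $\bar U_q(\slt)$; see \cite[Sections 8 and 9]{GPT}. Let $\C_a$ be
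the one-dimensional module of weight $a\in r\Z$. By \cite{CGP,BCGP,D}, the
category $\D$ is relative modular, with
$$
G=\C/2\Z,\qquad X=\Z/2\Z,\qquad Z=\Z,\qquad\sigma_k=\C_{2rk}.
$$
The degree of a homogeneous module is the class of its weights. For
$\alpha\in(\C\setminus\Z)\cup r\Z$, the module $V_\alpha$ of highest weight
$\alpha+r-1$ is simple and projective, of dimension $r$ and degree $\alpha$.
The Kashaev module $V_0$ is self-dual. In the normalization of
\cite[Section 2]{CGP},
$$
\qd(V_\alpha)=r\,\frac{\sin(\pi\alpha/r)}{\sin(\pi\alpha)},\qquad
\qd(V_0)=1,\qquad S(V_\alpha,V_\beta)=r\,q^{-\alpha\beta}.
$$
This $\qd$ is a constant multiple of the one in \cite{GPT}. From \eqref{E:zeta}
and \eqref{E:b} we get
\begin{equation}\label{E:bsl2}
\zeta=r^3,\qquad
\bb_{V_\alpha}(V_\beta)=r^{-2}\,\qd(V_\alpha)\,q^{-\alpha\beta},\qquad
\bb_{V_0}=r^{-2}.
\end{equation}

The functor $\pp:\D\to\cat$ which forgets the generator $H$ is a cover. It
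preserves the duality morphisms and sends $\sigma_k$ to the trivial module. If
a vector is fixed by $K$ and killed by $E$ and $F$, then so are its weight
components, and their weights lie in $2r\Z$. This is (C1). On
$\sigma_k\otimes V$ the $R$-matrix reduces to $q^{H\otimes H/2}$, and likewise
on $V\otimes\sigma_k$. This gives (C2), with
$$
\chi(g,k)=e^{i\pi gk},\qquad\psi(g,k)=e^{2i\pi gk}.
$$
We take $\tau=\C_r$, for which $t=1$ and $\nu(g)=e^{i\pi g}$.

Let $TV(M,L,h)$ be the invariant of \cite[Section 10.4]{GPT}. It is defined
with the constant weight $r^{-2}$. By \eqref{E:bsl2} and Remark~\ref{R:GPT}, it
is the sum \eqref{E:TV} with $\eta=1$ and all colors equal to $V_0$.

\begin{theorem}\label{T:sl2}
Color the components $L_j$ of $L$ by modules $V_{\alpha_j}$, and let $\mu_j$ be
their positive meridians. Let $h\in H^1(M;G)$ and $h'\in H^1(M\setminus L;G)$
be any classes with $h'(\mu_j)=2\alpha_j$, and put
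$\eta(\kappa)=e^{i\pi h'(\kappa)}$. There are a link $C$ colored by $\C_r$ and
compatible classes $\omega_\pm$ with
$$
\omega_--\omega_+=h,\qquad\omega_-+\omega_+=h'.
$$
For any such choice and any admissible $\Phi$ representing $h$, the sum
\eqref{E:TV} equals
$$
e^{i\pi h(C)}\,\ZZ(M,L\cup C,\omega_+)\,\ZZ(-M,-(L\cup C),\omega_-).
$$
It is therefore an invariant of $(M,L,(\alpha_j),h,h')$. For $\alpha_j=0$ and
$h'=0$ this computes $TV(M,L,h)$ for every $h$. In particular, for
$\omega\in H^1(M;G)$ and $L$ colored by $V_0$,
\begin{equation}\label{E:half}
TV(M,L,2\omega)=\ZZ(M,L,-\omega)\,\ZZ(-M,L,\omega).
\end{equation}
\end{theorem}

\begin{proof}
Present $M$ by surgery on a link in $S^3$, so that the union $C_0$ of the cores
of the surgery tori misses $L$. Then $M\setminus(L\cup C_0)$ is a link
complement in $S^3$. Its first homology is free, with a basis containing the
$\mu_j$. As $G$ is divisible, there is a class $\omega_-$ on this space with
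$2\omega_-=h+h'$ and $\omega_-(\mu_j)=\alpha_j$. On a meridian of $C_0$ in $M$,
its value is $0$ or $1$. Let $C$ consist of the components with value $1$. Then
$\omega_-$ extends over the other components, and we put $\omega_+=\omega_--h$.

For any $C$ and $\omega_\pm$ as in the statement, the class defined by
\eqref{E:heta} sends $k\gamma$ to
$e^{i\pi k(2\omega_--h)(\gamma)}=e^{i\pi kh'(\gamma)}$. So
Theorem~\ref{T:main} applies. For \eqref{E:half}, take $C=\emptyset$ and
$\omega_\pm=\mp\omega$. The orientation of $L$ is immaterial because
$V_0\cong V_0^*$.
\end{proof}

Let $\langle L\rangle_r$ be the Kashaev invariant of a link in $S^3$,
normalized to be $1$ on the unknot. By \cite{MM}, it is the value at
$e^{2i\pi/r}$ of the normalized colored Jones polynomial associated with the
$r$-dimensional representation.

\begin{corollary}\label{C:Kashaev}
For every non-empty link $L\subset S^3$ and every odd $r\ge3$,
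$$
TV(S^3,L,0)=r^{-3}\,|\langle L\rangle_r|^2 .
$$
\end{corollary}

\begin{proof}
Apply \eqref{E:half} with the empty surgery presentation. We obtain
$TV(S^3,L,0)=\zeta^{-1}F'(L)F'(\bar L)$, where $L$ is colored by $V_0$ and
$\bar L$ is its framed mirror image. Since $\qd(V_0)=1$, the number $F'(L)$ is
the above value of the colored Jones polynomial, up to a root of unity due to
the framing. Taking the mirror image inverts the variable and this root of
unity. So $F'(\bar L)$ is the complex conjugate of $F'(L)$.
\end{proof}

\begin{remark}\upshape
(1) The constant can be checked directly. Triangulate $S^3$ by two tetrahedra
glued along their boundaries, with the unknot a cycle of four edges. The bubble
identity \cite[Lemma 25]{GPT} reduces the state sum to
$\sum_{i,j,k}\bb(i)\bb(j)\bb(k)\dim H(i,j,k^*)=r^3\cdot r^{-6}$.

(2) Baseilhac and Benedetti \cite{BB} proved that their quantum hyperbolic
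invariant of links in $S^3$ agrees with $\langle L\rangle_r$ up to a root of
unity. So $r^3\,TV(S^3,L,0)$ is also the squared modulus of that invariant.

(3) For a hyperbolic link, Kashaev's Volume Conjecture \cite{K} along odd $r$
is equivalent to
$$
\lim_{r\to\infty}\frac{\pi}{r}\log TV(S^3,L,0)
=\operatorname{Vol}(S^3\setminus L).
$$
This limit formula therefore holds for every link for which the conjecture is
known, such as the figure-eight knot.
\end{remark}

\section{Further examples}

\subsection{Modular categories}
A modular category is relative modular with $G=Z=0$ and $X=\emptyset$, and the
identity functor is a cover. Here $\ZZ$ is the Reshetikhin-Turaev invariant.
For the color $\unit$ we have $\bb_\unit(V)=\zeta^{-1}\dim V$, and
Theorem~\ref{T:main} is the theorem of Turaev and Walker. For other colors it
is the Fourier transform formula of \cite{BGM} for links.

\subsection{Quantum groups of higher rank}
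Let $\mathfrak g$ be a simple complex Lie algebra with Cartan subalgebra
$\mathfrak h$, root lattice $\Lambda_R$ and Weyl vector $\varrho$. Let $r\ge3$
be odd and coprime to the determinant of the Cartan matrix, and also to $3$ in
type $G_2$. Put $q=e^{2i\pi/r}$. By \cite{DGP}, the weight modules over the
unrolled quantum group of $\mathfrak g$ form a relative modular category $\D$.
Here $G=\mathfrak h^*/\Lambda_R$ and $Z=r\Lambda_R$, and $\sigma_k$ is the
one-dimensional module of weight $k$.

Let $\cat$ be obtained by forgetting the generators $H_i$ while remembering the
degree. An element of $\Lambda_R$ is a weight on which all $K_i$ act trivially
exactly when it lies in $Z$. As for $\slt$, it follows that the forgetful
functor is a cover, with $\chi(g,k)=q^{\langle g,k\rangle}$ and $\psi=\chi^2$.

The Steinberg module $St$, of highest weight $(r-1)\varrho$, is simple,
projective, self-dual and of degree $0$. A meridian colored by $V$ acts on a
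simple module of highest weight $\mu$ by the scalar
$\sum_\xi q^{\pm2\langle\xi,\,\mu+(1-r)\varrho\rangle}$, where $\xi$ runs over
the weights of $V$ with multiplicity and the sign depends on the orientation;
see \cite{GP2}. Hence $S(St,V)=\qd(St)\dim_\C V$. By \eqref{E:zeta} and
\eqref{E:b},
$$
\bb_{St}(V)=\frac{\dim_\C V}{\sum_{W\in\Theta_g}(\dim_\C W)^2}
\qquad(V\in\Theta_g).
$$
This is the weight used for quantum groups in \cite{GP2}. Taking $C=\emptyset$
and $\omega_\pm=\mp\omega$ in Theorem~\ref{T:main} gives $\eta=1$, and we
obtain the following.

\begin{corollary}
Let $\omega\in H^1(M;\mathfrak h^*/\Lambda_R)$. The untwisted state sum of
$\cat$ with the weight above, computed from any admissible cocycle representing
$2\omega$, equals $\ZZ(M,L,-\omega)\,\ZZ(-M,L,\omega)$, where $L$ is colored by
the Steinberg module.
\end{corollary}

\end{document}
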